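\documentclass{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[3]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oT}{\overline{T}}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1.}\ }{\hfill$\Box$\par\medskip}
\begin{document}

\title{Space-time extremes of local times for simple random walks on symmetric trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We run the simple random walk on the $b$-ary tree of depth $n$ until its local time at the root
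reaches $t$, and consider the point process of all leaves with nearly maximal local time.
We prove that it converges as a process in $t$, both when $t$ stays bounded and when $t$ diverges
with $n$ at an arbitrary rate. For diverging times, the limit is a decorated Cox process whose
clusters move rigidly along independent L\'evy processes with an explicit Laplace exponent.
For bounded times, the clusters are born at random times and do not move afterwards.
We deduce a functional limit theorem for the maximum and a limit law at deterministic times,
and we prove conjectures of Abe and Biskup and of Biskup and Louidor.
\end{abstract}

\section{Introduction}\label{sec:intro}
The local time of the simple random walk on a regular tree is a basic non-Gaussian example of a
log-correlated field. For its Gaussian counterpart, the branching random walk (BRW), the particles
near the maximum form a decorated Cox process \cite{Mad,Mal}.

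For local times, what is known depends on the depth $n$ of the tree and on the local time $t$
accumulated at the root. Abe \cite{Ab} found the limit of the process of extreme local maxima for
$t\ge cn\log n$. Biskup and Louidor \cite{BL} obtained the limit law of the maximum for fixed $t$
and, uniformly, for $t=o(n^2)$. Abe and Biskup \cite{AB} obtained the full extremal process,
clusters included, for fixed $t$, and they expect the same conclusion for $t=o(n^2)$
\cite[Section 1.3]{AB}. (An unpublished verification of the cluster law for $t\ge cn\log n$ is
attributed to them in \cite[Section 1.6]{BL}.) These results concern one value of $t$ at a time.
Both \cite{BL} and \cite{AB} point out that the joint law at different times is not controlled,
even for the limiting intensity.

Here we obtain the full extremal process with no restriction on $t$, together with its evolution
in time.

We need some notation. Fix $b\ge2$ and put $\alpha:=\sqrt{\log b}$. Let $T$ be the infinite $b$-ary
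tree with root $\rho$, let $T_n$ be its $n$th generation, and let $T_{\le n}:=\cup_{k\le n}T_k$.
The depth of $v$ is $|v|$, its parent is $v^-$, and its ancestor in $T_k$ is $v_k$.
We write $u\wedge v$ for the last common ancestor, and $T^u_r$ for the descendants of $u$ at
distance $r$. Number the children of each vertex by $0,\dots,b-1$. The location
$\sigma(v)\in[0,1]$ is the number whose $k$th digit in base $b$ is the label of $v_k$.

Let $X$ be the simple random walk on $T_{\le n}$ started at $\rho$, with exponential holding times
of mean one, and set
\[
L^n_s(v):=\frac1{\deg v}\int_0^s1_{\{X_r=v\}}\,dr,\qquad
\tau(t):=\inf\{s\ge0:L^n_s(\rho)>t\}.
\]
The laws of the fields $(L^n_{\tau(t)}(v))_{t\ge0,v\in T_{\le n}}$ are consistent in $n$; see
(\ref{eq:rec}). We regard them as restrictions of one field $L=(L_t(v))_{t\ge0,v\in T}$, and put
$R_t(v):=\sqrt{L_t(v)}$.

Let $(h_v)_{v\in T}$ be the BRW with $h_\rho=0$ and independent centered Gaussian steps of
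variance $1/2$. Let $D_\infty\in(0,\infty)$ be the almost sure limit of the derivative martingale
$\sum_{v\in T_n}(\alpha n-h_v)e^{-2\alpha(\alpha n-h_v)}$, and let $D^w_\infty$ be the same limit
for the BRW seen from $w$. The critical cascade measure $Z_\infty$ on the boundary $\partial T$
gives mass $e^{-2\alpha(\alpha|w|-h_w)}D^w_\infty$ to the rays through $w$. Its image under
$\sigma$ is denoted by the same symbol. We use the centerings
\[
m_n:=\alpha n-\frac{3\log n}{4\alpha},\qquad
\widehat m_n:=\alpha n-\frac{\log n}{\alpha},\qquad
c_n(t):=\sqrt t+m_n-\frac1{4\alpha}\log\Bigl(1+\frac{\alpha n}{\sqrt t}\Bigr).
\]
Below, $\Rightarrow$ denotes convergence in law. Point measures carry the vague topology, with
heights in $(-\infty,\infty]$, and processes carry the Skorokhod $J_1$ topology.
By Madaule's theorem (\cite[Theorem 1.1]{Mad}, in the form of \cite[Fact 1.1]{Mal}), there are
$C_*>0$ and a law $\mathcal D$ on point measures with highest atom at $0$ such that
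\begin{equation}\label{eq:madaule}
\sum_{v\in T_n}\delta_{h_v-m_n}\Rightarrow\sum_i\sum_{d\in\Delta_i}\delta_{y_i+d}.
\end{equation}
Here, given $D_\infty$, the pairs $(y_i,\Delta_i)$ form a Poisson process with intensity
$D_\infty\Lambda$, where
\[
\Lambda(dy,d\Delta):=C_*\,2\alpha e^{-2\alpha y}dy\otimes\mathcal D(d\Delta).
\]

Fix any integers $r_n$ with $r_n\to\infty$ and $n-r_n\to\infty$. We record the extreme local
maxima and the full extremal process together:
\[
\cX_n(t,c):=\Biggl(\sum_{u\in T_{n-r_n}}\delta_{(\sigma(u),\,\max_{v\in T^u_{r_n}}R_t(v)-c)},\
\sum_{v\in T_n}\delta_{(\sigma(v),\,R_t(v)-c)}\Biggr).
\]
The limits will have the form
\[
\cX[\sigma_i,z_i,\Delta_i]:=\Biggl(\sum_i\delta_{(\sigma_i,z_i)},\
\sum_i\sum_{d\in\Delta_i}\delta_{(\sigma_i,z_i+d)}\Biggr),
\]
where indices with $z_i=-\infty$ are omitted.

For a sequence $t_n\to\infty$, the time scale of the evolution is given by
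\begin{equation}\label{eq:scale}
p_n:=\frac{\sqrt{t_n}}{\sqrt{t_n}+\alpha n},\qquad
\delta_n:=\frac2{\sqrt{t_n}}+\frac2{\alpha n},\qquad t_n(s):=t_n(1+\delta_ns).
\end{equation}
For $p\in[0,1]$, let $(W^p(s))_{s\le0}$ be the right-continuous process with $W^p(0)=0$ such that
$r\mapsto W^p(-r)$ is a version of the L\'evy process with
\begin{equation}\label{eq:levy}
\E e^{\lambda W^p(-r)}=\exp\Bigl\{r\,\frac{\lambda(\lambda-2\alpha)}{(1-p)\lambda+2\alpha p}\Bigr\},
\qquad\lambda>0.
\end{equation}
Explicitly, as a function of $r$, it is the following.
\begin{itemize}
\item If $p=0$, it equals $r$ up to an exponential time of rate $2\alpha$, and $-\infty$ afterwards.
\item If $0<p<1$, it has drift $1/(1-p)$ and jumps down at rate $2\alpha/(1-p)^2$, by exponential
amounts of mean $(1-p)/(2\alpha p)$.
\item If $p=1$, it is a Brownian motion with drift $-1$ and variance $1/\alpha$.
\end{itemize}
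Our first theorem treats diverging times.

\begin{thm}\label{thm:main}
Let $t_n\to\infty$ and $p_n\to p\in[0,1]$. Given $Z_\infty$, let $(\sigma_i,y_i,\Delta_i)$ be a
Poisson process with intensity $Z_\infty\otimes\Lambda$. Let $W_i$ be independent copies of $W^p$,
independent of everything else. Then for every $S>0$,
\begin{equation}\label{eq:main}
\Bigl(\cX_n\bigl(t_n(s),c_n(t_n(s))\bigr)\Bigr)_{s\in[-S,0]}\Rightarrow
\Bigl(\cX[\sigma_i,y_i+W_i(s),\Delta_i]\Bigr)_{s\in[-S,0]}.
\end{equation}
In particular, $\cX_n(t_n,c_n(t_n))\Rightarrow\cX[\sigma_i,y_i,\Delta_i]$ for every sequence
$t_n\to\infty$.
\end{thm}

The second theorem treats bounded times.

\begin{thm}\label{thm:bounded}
There is a random measure $\cZ$ on $[0,1]\times(0,\infty)$, which is a measurable function of $L$,
such that the following hold with $Z_t:=\cZ(\,\cdot\times(0,t])$.\\
(i) For every $t>0$, the measure $Z_t$ is finite and, weakly in probability,
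\[
nb^{-2n}\sum_{v\in T_n}e^{2\alpha R_t(v)}\delta_{\sigma(v)}\longrightarrow\frac2{\sqrt\pi}Z_t.
\]
(ii) Given $L$, let $(\sigma_i,\beta_i,y_i,\Delta_i)$ be a Poisson process with intensity
$\cZ\otimes\Lambda$. Put $y_i(t):=y_i$ for $t\ge\beta_i$ and $y_i(t):=-\infty$ for $t<\beta_i$.
Then for every $t_*>0$, jointly with $L$,
\[
\bigl(\cX_n(t,\widehat m_n)\bigr)_{t\in[0,t_*]}\Rightarrow
\bigl(\cX[\sigma_i,y_i(t),\Delta_i]\bigr)_{t\in[0,t_*]}.
\]
(iii) As $t\to\infty$, $\sqrt\alpha\,t^{-1/4}e^{-2\alpha\sqrt t}Z_t\Rightarrow Z_\infty$.
\end{thm}

\begin{rem}\rm
If $t_n\to0$, then with high probability the walk has not left the root. Hence every sequence
$(t_n)$ has a subsequence which is either trivial or covered by one of the two theorems.

The first component of (\ref{eq:main}) at $s=0$ contains \cite[Theorem 1.1]{Ab}, without its
hypotheses $t_n\ge cn\log n$ and $\lim r_n/n<1$. Indeed, a maximizer below $u$ lies within
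$b^{-(n-r_n)}$ of $\sigma(u)$. In the notation of \cite{Ab}, $C_*=4\gamma_*/\sqrt\pi$ by
\cite[Remark 1.4]{Ab}, and the factor $\beta_*$ comes from the difference between the two
centerings.

The second component at $s=0$ and Theorem \ref{thm:bounded}(iii) confirm the two predictions of
\cite[Section 1.3]{AB}. Theorem \ref{thm:bounded}(i) proves the Seneta--Heyde conjecture of
\cite[Section 1.6]{BL}. (The measure $Z_t$ of \cite{AB} and the variable $Z(t)$ of \cite{BL} agree
in law, up to constant factors, with our $Z_t$ and its mass, since they govern the same limit
laws.) The one-time marginals in Theorem \ref{thm:bounded}(ii) are due to \cite{AB}; our proof
does not use that result.
\end{rem}

Write $M_n(t):=\max_{v\in T_n}R_t(v)$.

\begin{cor}\label{cor:max}
The following limits hold for processes with values in $[-\infty,\infty)$.
In the setting of Theorem \ref{thm:main},
\[
\bigl(M_n(t_n(s))-c_n(t_n(s))\bigr)_{s\in[-S,0]}\Rightarrow
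\Bigl(\frac{\log(C_*D_\infty)}{2\alpha}+\max_i\{y_i'+W_i(s)\}\Bigr)_{s\in[-S,0]},
\]
where $(y_i')$ is an independent Poisson process with intensity $2\alpha e^{-2\alpha y}dy$.
In the setting of Theorem \ref{thm:bounded},
$(M_n(t)-\widehat m_n)_{t\le t_*}\Rightarrow(\max_iy_i(t))_{t\le t_*}$.
\end{cor}

The process $\max_i\{y_i'+W_i(s)\}$ is a L\'evy--Brown--Resnick process in the sense of \cite{EK}.
For $p=1$ it is the classical process of \cite{BR}.

The functional limit also allows us to stop the walk at a deterministic time. Let
\[
\mathsf V_n:=\sum_{v\in T_{\le n}}\deg v,\qquad
\bar h:=\lim_{k\to\infty}b^{-k}\sum_{v\in T_k}h_v .
\]

\begin{cor}\label{cor:real}
For every sequence $t_n\to\infty$,
\[
\sum_{v\in T_n}\delta_{\bigl(\sigma(v),\,\sqrt{L^n_{\mathsf V_nt_n}(v)}-c_n(t_n)\bigr)}
\Rightarrow\sum_i\sum_{d\in\Delta_i}\delta_{(\sigma_i,y_i+d)},
\]
where, given $h$, the points $(\sigma_i,y_i,\Delta_i)$ form a Poisson process with intensity
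$e^{-2\alpha\bar h}Z_\infty\otimes\Lambda$.
\end{cor}

A similar correction by the average of the Gaussian field occurs for thick points of planar walks
\cite{ABL}. We do not treat deterministic times of order $b^n$.

Section \ref{sec:prelim} collects facts about the BRW. In Section \ref{sec:coupling} we write the
square root of the local time as a BRW minus the integrated drift of a Bessel process. Along the
paths of near maxima this integral is almost deterministic, which reduces all one-time statements
to (\ref{eq:madaule}). The Bessel description of local times is well known and is central to
\cite{Ab,BL}. A comparison of branching Bessel processes with Gaussian ones is also used in
\cite{KLZ}. In Section \ref{sec:bridges} we condition on the field at the final time and describe
its past by a composition of independent bridges, in the spirit of Bertoin and Le Gall
\cite{BLG}. Section \ref{sec:motion} combines the two descriptions to follow the near maxima in
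time, and Section \ref{sec:proofs} completes the proofs.

The letter $C$ denotes finite constants which may change from line to line. They may depend on $b$
and on the parameters that are fixed in the argument at hand.

\section{Preliminary lemmas}\label{sec:prelim}
Let $Q$ be a compound Poisson process of rate one with standard exponential jumps, and let
$(Q_v)_{v\ne\rho}$ be independent copies of $Q$. Per unit of local time at $v^-$, the walk jumps
from $v^-$ to $v$ at rate one. After each such jump it collects an independent standard exponential
amount of local time at $v$ before returning to $v^-$. This gives the familiar representation
\begin{equation}\label{eq:rec}
L_t(\rho)=t,\qquad L_t(v)=Q_v(L_t(v^-)),
\end{equation}
which we take as the definition of $L$. By the strong Markov property at $\tau(t)$, the process
$t\mapsto(L_t(v))_{v\in T_{\le n}}$ is a L\'evy process. By (\ref{eq:rec}), $L_t(v)$ has mean $t$
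and variance $2|v|t$.

Let $\oT:=T\cup\partial T$ be the usual compactification, to which $\sigma$ extends continuously.
Let $\widetilde T$ be the metric tree with edges of length one. For $v\in\oT$ and real $s\le|v|$,
let $v_s\in\widetilde T$ be the point at depth $s$ on the path to $v$. We extend the BRW to
$\widetilde T$, so that its increments along the edges are independent Brownian motions of
variance $1/2$. Put $m_0:=0$ and
\[
\cE_n(y):=\{v\in T_n:h_v\ge m_n-y\},\qquad
\omega_n:=\sqrt n\sum_{v\in T_n}e^{-2\alpha(\alpha n-h_v)}\delta_v .
\]
The following facts are known.

\begin{lem}\label{lem:known}
(i) $\P(\max_{v\in T_n}h_v\ge m_n+y)\le C(1+y_+)e^{-2\alpha y}$ for all $n\ge0$ and $y\in\R$.\\
(ii) For every $y$,
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\P\bigl(\exists u,v\in\cE_n(y):K\le|u\wedge v|\le n-K\bigr)=0.
\]
(iii) Almost surely $Z_\infty$ has no atoms, and $\omega_n\to\frac2{\sqrt\pi}Z_\infty$ weakly on
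$\oT$, in probability.
\end{lem}

Parts (i) and (ii) follow from \cite[Propositions 3.1(i) and 4.1]{Ab} by letting $t\to\infty$ at
fixed $n$, since $(R_t(v)-\sqrt t)_{v\in T_n}\Rightarrow(h_v)_{v\in T_n}$. The absence of atoms is
proved in \cite[Section 2.3]{Mal}. The convergence of $\omega_n$ is \cite[Theorem 1.1]{AS}, applied
in each subtree to the walk $2\alpha(\alpha|v|-h_v)$, whose variance parameter is $2\alpha^2$.

Call a filtration $(\cF_k)$ admissible if $h$ up to depth $k$ is $\cF_k$-measurable and the
increments of $h$ beyond depth $k$ are independent of $\cF_k$. The next lemma is a stable version
of the main theorem of \cite{Mal}.

\begin{lem}\label{lem:stable}
Let $(\cF_k)$ be admissible and put $\cF:=\vee_k\cF_k$. Given $\cF$, let $(\xi_i,y_i,\Delta_i)$ be
a Poisson process with intensity $Z_\infty\otimes\Lambda$. Then, on $\oT\times(-\infty,\infty]$,
\[
\mu_n:=\sum_{v\in T_n}\delta_{(v,h_v-m_n)}\Rightarrow
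\mu:=\sum_i\sum_{d\in\Delta_i}\delta_{(\xi_i,y_i+d)},
\]
jointly with any $\cF$-measurable random element of a Polish space.
\end{lem}

We also need a crude localization of paths. Set
\[
K_0:=1\vee\sup_{z\in\widetilde T}(h_z-\alpha|z|).
\]
Call $v\in\oT$ $K$-regular if $h_{v_s}\ge\alpha s-K-s^{2/3}$ for all real $s\in[0,|v|]$.
The points which are not $K$-regular form an open set $\cN_K\subset\oT$.

\begin{lem}\label{lem:regular}
We have $K_0<\infty$ almost surely. For all $y\ge0$ and $\eps>0$, as $K\to\infty$,
\[
\sup_n\P(\cE_n(y)\cap\cN_K\ne\emptyset)\to0,\qquad
\sup_n\P(\omega_n(\cN_K)>\eps)\to0,\qquad Z_\infty(\cN_K)\to0\ \text{a.s.}
\]
\end{lem}

Lemmas \ref{lem:stable} and \ref{lem:regular} are proved in the appendix.
For $K\in\mathbb N$, let $G_n(y,K)$ be the event on which:
\begin{itemize}
\item $K_0\le K$, $|\cE_n(y)|\le K$, and $\max_{T_n}h\le m_n+K$;
\item every $v\in\cE_n(y)$ is $K$-regular;
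\item any $u,v\in\cE_n(y)$ satisfy $|u\wedge v|<K$ or $|u\wedge v|>n-K$.
\end{itemize}
By the three lemmas,
\begin{equation}\label{eq:good}
\lim_{K\to\infty}\limsup_{n\to\infty}\P(G_n(y,K)^c)=0.
\end{equation}
On this event, grouping the leaves of $\cE_n(y)$ by their ancestor in $T_j$ gives the same
partition for all $j\in[K,n-K]$. For large $n$ this includes $j=n-r_n$. We call the classes of this
partition clusters.

\section{Coupling of local times with a BRW}\label{sec:coupling}
Throughout this section $t_*>0$ is a reference time, $x:=\sqrt{t_*}$, and $R:=R_{t_*}$.

\begin{prop}\label{prop:coupling}
On an extension of the probability space there is a BRW $h$ on $\widetilde T$ with the following
properties.\\
(i) $R$ is the restriction to $T$ of the continuous function on $\widetilde T$ which, along every
ray, solves
\begin{equation}\label{eq:sde}
R(v_s)=x+h_{v_s}-\int_0^s\frac{dr}{4R(v_r)}
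\end{equation}
up to its first zero and vanishes afterwards.\\
(ii) Given $(R(v))_{v\in T}$, the fields $h$ and $L$ are independent.\\
(iii) The filtration $\cF_k$ generated by $(Q_v)_{1\le|v|\le k}$ and by $h$ up to depth $k$ is
admissible.
\end{prop}

\begin{pf}
Let $B$ be a Brownian motion of variance $1/2$. Solve $dU=dB-ds/(4U)$ from $U_0=\sqrt z$, with
absorption at zero. By It\^o's formula, $2U^2$ is a squared Bessel process of dimension zero.
Hence $\E e^{-\lambda U_1^2}=e^{-z\lambda/(1+\lambda)}$ \cite[Chapter XI, \S1]{RY}, so that $U_1^2$
has the law of $Q(z)$.

Let $\pi(z,z',\cdot)$ be a regular conditional law of $(B_s)_{s\le1}$ given $U_1^2=z'$. Given all
the $Q_v$, sample the increments of $h$ on the edges $(v^-,v)$ independently, with laws
$\pi(L_{t_*}(v^-),L_{t_*}(v),\cdot)$. Properties (i) and (ii) hold by construction. Given
$\cF_{k-1}$, the increments on the edges of generation $k$ are independent copies of $B$. Thus $h$
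is a BRW and (iii) holds.
\end{pf}

By (\ref{eq:sde}), $R(v_s)\le x+K_0+\alpha s$ on every path. Therefore
\[
\Phi(v_s):=\frac14\int_0^s\Bigl(\frac1{R(v_r)}-\frac1{x+K_0+\alpha r}\Bigr)dr,
\]
set equal to $+\infty$ when $R(v_s)=0$, is nonnegative and nondecreasing in $s$.
For $\xi\in\partial T$, let $\Phi(\xi)$ be its limit along $\xi$. Whenever $R(v_s)>0$,
\begin{equation}\label{eq:identity}
R(v_s)=x+h_{v_s}-\frac1{4\alpha}\log\frac{x+K_0+\alpha s}{x+K_0}-\Phi(v_s).
\end{equation}
The next lemma is deterministic.

\begin{lem}\label{lem:boot}
For $K\ge1$ and $M\ge0$ there is $C=C(K,M)$ with the following property. Suppose that $K_0\le K$,
that $v\in\oT$ is $K$-regular, and that $k\le|v|$ satisfies $x+k\ge C$ and $\Phi(v_k)\le M$.
Then for all real $s\in[k,|v|]$,
\[
\Phi(v_s)-\Phi(v_k)\le C(x+k)^{-1/3},\qquad |R(v_s)-x-\alpha s|\le C(x+s)^{2/3}.
\]
\end{lem}

\begin{pf}
As long as $s\ge k$ and $\Phi(v_s)\le M+1$, regularity and (\ref{eq:identity}) give
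\[
0\le x+K_0+\alpha s-R(v_s)\le2K+s^{2/3}+\frac{\log(1+\alpha s)}{4\alpha}+M+1\le C_1(x+s)^{2/3}.
\]
If $x+k$ is large, the right side is at most $(x+\alpha s)/2$. Then $R(v_s)$ stays away from zero,
and the derivative of $s\mapsto\Phi(v_s)$ is at most $C_2(x+s)^{-4/3}$. So
$\Phi(v_s)-\Phi(v_k)\le3C_2(x+k)^{-1/3}$, which is less than one for large $x+k$. By continuity,
$\Phi(v_s)$ never reaches $M+1$.
\end{pf}

We draw one consequence for large $x$ and one for fixed $x$.

\begin{cor}\label{cor:large}
Let $K_0\le K$ and let $x\ge C(K,0)$. Every $v\in T_n$ with $R(v)>0$ satisfies
\begin{equation}\label{eq:upper}
R(v)-c_n(t_*)\le h_v-m_n+C/x.
\end{equation}
If $v\in T_n$ is $K$-regular, then for all $j\le n$,
\begin{equation}\label{eq:close}
|R(v)-c_n(t_*)-(h_v-m_n)|\le Cx^{-1/3},\qquad
\Bigl|\frac{R(v_j)}{x+\alpha j}-1\Bigr|\le Cx^{-1/3}.
\end{equation}
The constants depend only on $b$ and $K$.
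\end{cor}

\begin{pf}
For $s=n$, the logarithm in (\ref{eq:identity}) differs from $\log(1+\alpha n/x)$ by at most $K/x$.
Now use $\Phi\ge0$ for (\ref{eq:upper}), and Lemma \ref{lem:boot} with $k=M=0$ for
(\ref{eq:close}).
\end{pf}

For $v\in T$ define $\phi(v):=\sqrt{|v|}\,e^{2\alpha(R(v)-h_v)}1_{\{R(v)>0\}}$. Thus
\begin{equation}\label{eq:shift}
R(v)-\widehat m_n=h_v-m_n+\frac1{2\alpha}\log\phi(v)\qquad\text{if }v\in T_n,\ R(v)>0.
\end{equation}
With $\bar\phi:=e^{2\alpha x}\sqrt{(x+K_0)/\alpha}$, identity (\ref{eq:identity}) becomes
\begin{equation}\label{eq:phi}
\phi(v)=\bar\phi\,\sqrt{\frac{\alpha|v|}{x+K_0+\alpha|v|}}\;e^{-2\alpha\Phi(v)}\le\bar\phi.
\end{equation}
So $\phi$ converges along every ray $\xi$, to $\phi(\xi):=\bar\phi e^{-2\alpha\Phi(\xi)}$.

\begin{cor}\label{cor:fixed}
For fixed $x$ and $K$ there are deterministic $\eps_k\to0$ such that, on $\{K_0\le K\}$, every
$K$-regular $v\in\oT$ with $|v|\ge k$ satisfies $|\phi(v)-\phi(v_k)|\le\eps_k$.
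\end{cor}

\begin{pf}
Fix $M$. If $\Phi(v_k)>M$, both values are at most $\bar\phi e^{-2\alpha M}$. Otherwise, by Lemma
\ref{lem:boot} and (\ref{eq:phi}), their difference tends to zero uniformly as $k\to\infty$.
Let $k\to\infty$ and then $M\to\infty$.
\end{pf}

\section{Local times before the reference time}\label{sec:bridges}
We keep the coupling of Section \ref{sec:coupling}, and write $\P_h,\E_h$ for conditioning on $h$.
A Dirichlet bridge of order $j$ is a random distribution function on $[0,1]$ with jumps at $j$
independent uniform points, whose sizes are independent of these points and uniformly distributed
on the simplex. A Dirichlet bridge is a mixture of such laws over $j\ge1$. It satisfies
$\E F(u)=u$.

For $v\ne\rho$ with $R(v)>0$, put $F_v(u):=Q_v(uR(v^-)^2)/R(v)^2$. If $v\in T_n$ and $w=v_k$ with
$k<n$, put
\[
F_{w,v}:=F_{v_n}\circ\dots\circ F_{v_{k+1}},\qquad
A_{w,v}:=\sum_{j=k+1}^n\frac1{R(v_{j-1})R(v_j)}.
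\]
By (\ref{eq:rec}),
\begin{equation}\label{eq:past}
L_{ut_*}(v)=R(v)^2F_{\rho,v}(u),\qquad0\le u\le1.
\end{equation}
We first show that $F_{w,v}$ has about $1/A_{w,v}$ jumps.

\begin{prop}\label{prop:bridge}
Under $\P_h$ the functions $F_v$ are independent, and $F_{w,v}$ is a Dirichlet bridge. Let $J$ be
its number of jumps and let $A:=A_{w,v}$. For $0<\delta\le1/2$ and $\eps>0$,
\begin{gather}
\E_h\frac{(AJ-1)^2}{AJ}\le3A,\label{eq:J}\\
\E_h\sup_{1-\delta\le u\le1}|F_{w,v}(u)-u|^2\le16\,\delta A(1+A),\label{eq:sup}\\
\P_h(\text{the last jump of $F_{\rho,v}$ has size at most }\eps)\le\eps(1+xR(v_1)).\label{eq:last}
\end{gather}
\end{prop}

The proof rests on a composition rule.

\begin{lem}\label{lem:compose}
Let $F$ and $G$ be independent Dirichlet bridges of orders $j$ and $l$. Then $G\circ F$ is a
Dirichlet bridge, and its number $I$ of jumps satisfies
\[
\E\frac1I\le\frac1j+\frac1l,\qquad \E[I-1]\le\frac{(j-1)l}{(j-1)+l}.
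\]
\end{lem}

\begin{pf}
The values of $F$ cut $[0,1]$ into $j$ intervals, at $j-1$ independent uniform points. The $l$ jump
points of $G$ are also independent and uniform. Hence their occupation numbers in these intervals
are uniform among the $\binom{j+l-1}{j-1}$ nonnegative integer vectors with sum $l$. The jumps of
$G\circ F$ correspond to the occupied intervals, so
\[
\P(I=i)=\binom ji\binom{l-1}{i-1}\Big/\binom{j+l-1}{j-1}.
\]
Given $I=i$, the occupied intervals form a uniform $i$-subset, and the nonzero occupation numbers
form an independent uniform composition of $l$ into $i$ parts. Thus $G\circ F$ retains a uniform
$i$-subset of the jump points of $F$, and a uniform $(i-1)$-subset of the $l-1$ uniform points
which define the jump sizes of $G$. It is therefore a Dirichlet bridge of order $i$.

From $\frac1i\binom{l-1}{i-1}=\frac1l\binom li$ and $\sum_{i\ge0}\binom ji\binom li=\binom{j+l}j$
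we get $\E[1/I]\le(j+l)/(jl)$. Each interval is occupied with probability $l/(j+l-1)$, so
$\E[I-1]=(j-1)(l-1)/(j+l-1)$.
\end{pf}

\begin{pf}[Proof of Proposition \ref{prop:bridge}]
By Proposition \ref{prop:coupling}(ii), we may condition on $(R(v))_{v\in T}$ instead of $h$.
By (\ref{eq:rec}), the $F_v$ are then independent rescaled bridges of $Q$, hence Dirichlet
bridges. With $\gamma:=R(v^-)R(v)$, the number $N$ of jumps of $F_v$ has weights proportional to
$\gamma^{2j}/(j!(j-1)!)$, $j\ge1$. That is,
\[
(j+1)j\,\P_h(N=j+1)=\gamma^2\,\P_h(N=j).
\]
Summing over $j$ gives $\E_h[N(N-1)]=\gamma^2$. Dividing by $j$ before summing gives
$\gamma^2\E_h[1/N]\le\E_hN$. Consequently
\begin{equation}\label{eq:N}
\E_hN\le\gamma+1,\qquad \E_h[1/N]\le(\gamma+1)/\gamma^2 .
\end{equation}
For the edges between $w$ and $v$ we have $1/\gamma\le A$, so $\gamma+1\le\gamma(1+A)$.

Now iterate Lemma \ref{lem:compose}. For its second inequality use Jensen's inequality, the
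function $(z,l)\mapsto(1/z+1/l)^{-1}$ being concave and increasing. Writing $N_j$ for the orders of
the factors, we obtain
\[
\E_h\frac1J\le\sum_j\E_h\frac1{N_j}\le A(1+A),\qquad
\E_h[J-1]\le\Bigl(\sum_j\frac1{\E_hN_j}\Bigr)^{-1}\le\frac{1+A}A.
\]
Hence $\E_h[AJ+(AJ)^{-1}-2]\le3A$, which is (\ref{eq:J}).

Given the unordered jump sizes $q_i$, the process $F_{w,v}(u)/u-1$ is a martingale as $u$
decreases from $1$. Its variance at $u=1-\delta$ is $\frac\delta{1-\delta}\sum q_i^2$, and
$\E_h[\sum q_i^2\mid J]=2/(J+1)$. Doob's inequality gives (\ref{eq:sup}).

Finally, the last jump of a bridge of order $j$ has size at most $\eps<1$ with probability
$1-(1-\eps)^{j-1}\le j\eps$. The bridge $F_{\rho,v}$ has no more jumps than $F_{v_1}$, so
(\ref{eq:last}) follows from (\ref{eq:N}).
\end{pf}

The processes $W^p$ arise as scaling limits of Dirichlet bridges near their right endpoint.

\begin{prop}\label{prop:scaling}
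In the setting of Theorem \ref{thm:main}, put $x:=\sqrt{t_n}$ and $\varrho:=c_n(t_n)$. Let $F_n$ be
Dirichlet bridges whose orders satisfy $J_n\sim x(x+\alpha n)/n$ in probability. Then
\begin{equation}\label{eq:V}
V_n(s):=\varrho\bigl(\sqrt{F_n(1+\delta_ns)}-1\bigr)-x\bigl(\sqrt{1+\delta_ns}-1\bigr)
\end{equation}
converges in law to $W^p$ on every interval $[-S,0]$, as a process with values in
$[-\infty,\infty)$.
\end{prop}

\begin{pf}
We may assume that $J=J_n$ is deterministic. Note that $J\to\infty$ and
$\varrho=x+\alpha n+O(\log n)$. From (\ref{eq:scale}),
\begin{equation}\label{eq:rates}
\delta_nJ\sim\frac{2\alpha}{(1-p_n)^2},\quad
\frac\varrho{2J}\sim\frac{1-p_n}{2\alpha p_n},\quad
\frac{\alpha n\delta_n}2=\frac1{p_n},\quad
\frac{x\delta_n}2=\frac1{1-p_n}.
\end{equation}
Let $\Theta$ be the time of the $(J+1)$st jump of $Q$, and let $\Gamma$ be the sum of its first $J$
jumps. Both equal $J+O_P(\sqrt J)$. Put $r:=-s$ and $u:=1-\delta_nr$. Apart from the convention at
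jump times, we can realize the bridge as
\[
1-F_n(u)=Q(\delta_n\Theta r)/\Gamma,\qquad 0\le r\le S.
\]

Suppose that $p=0$. The first jump occurs at a value of $r$ which is asymptotically exponential of
rate $2\alpha$. Before it, $V_n(-r)=x(1-\sqrt u)=r+o(1)$. After it,
$V_n(-r)\le O(1)-\varrho q/(2\Gamma)$, where $q$ is the size of the first jump of $Q$. This tends to
$-\infty$ by (\ref{eq:rates}).

Suppose that $p>0$, and write
\[
V_n(-r)=\frac{\varrho\,(F_n(u)-u)}{\sqrt{F_n(u)}+\sqrt u}+(\varrho-x)(\sqrt u-1).
\]
Uniformly in $r\le S$, the last term tends to $-r/p$, and the denominator tends to $2$ in
probability. Moreover,
\[
\frac\varrho2(F_n(u)-u)=-\frac\varrho{2\Gamma}\bigl(Q(\delta_n\Theta r)-\delta_n\Theta r\bigr)
+\frac{\varrho\delta_nr}2\Bigl(1-\frac\Theta\Gamma\Bigr).
\]
The second term is $O_P(\varrho\delta_nJ^{-1/2})=O_P(n^{-1/2})$. If $p<1$, then by
(\ref{eq:rates}) the first term converges to $-\frac{1-p}{2\alpha p}(Q(\kappa r)-\kappa r)$, with
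$\kappa:=2\alpha/(1-p)^2$. The total drift is then $\frac1{p(1-p)}-\frac1p=\frac1{1-p}$, as
required. If $p=1$, then $\delta_nJ\to\infty$ and $2\delta_nJ(\varrho/2J)^2\to1/\alpha$. By
Donsker's theorem the first term converges to a centered Brownian motion of variance $1/\alpha$.
\end{pf}

\section{Motion of near maxima}\label{sec:motion}
We first work in the setting of Theorem \ref{thm:main}. We use the coupling with reference time
$t_*=t_n$, fix $S>0$, and write $x:=\sqrt{t_n}$, $\varrho:=c_n(t_n)$, and
\[
Y_v(s):=R_{t_n(s)}(v)-c_n(t_n(s)),\qquad v\in T_n,\ s\in[-S,0].
\]
Uniformly in such $s$,
\begin{equation}\label{eq:center}
c_n(t_n(s))=\varrho+x\bigl(\sqrt{1+\delta_ns}-1\bigr)+O(\delta_n).
\end{equation}
Since $\varrho\to\infty$, inequality (\ref{eq:upper}) shows that for every $y$, with probability
tending to one,
\begin{equation}\label{eq:inclusion}
\{v\in T_n:Y_v(0)\ge-y\}\subset\cE_n(y+1).
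\end{equation}
The next proposition says that clusters move rigidly and independently.

\begin{prop}\label{prop:rigid}
Fix $y$ and $K$. For each $n$ take any configuration $h\in G_n(y,K)$, and suppose that the number
of clusters does not depend on $n$. Under $\P_h$ there are processes $U_{n,\mathcal C}$, indexed by
the clusters $\mathcal C$, such that
\[
\max_{\mathcal C}\max_{v\in\mathcal C}\sup_{s\in[-S,0]}
|Y_v(s)-(h_v-m_n)-U_{n,\mathcal C}(s)|\to0
\]
in probability. Moreover, the vector-valued process $(U_{n,\mathcal C})_{\mathcal C}$ converges in
law to a vector of independent copies of $W^p$.
\end{prop}

\begin{pf}
All error terms refer to $\P_h$ and are uniform in $s$. Fix a cluster $\mathcal C$, with common
ancestors $w\in T_K$ and $w'\in T_{n-K}$, and let $v\in\mathcal C$. We use the factorization
$F_{\rho,v}=F_{w',v}\circ F_{w,w'}\circ F_{\rho,w}$. By (\ref{eq:close}),
$A_{\rho,w}=O(x^{-2})$, $A_{w',v}=O(\varrho^{-2})$, and
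\begin{equation}\label{eq:clock}
A_{w,w'}\sim\sum_{j=K+1}^{n-K}\frac1{(x+\alpha(j-1))(x+\alpha j)}
\sim\frac n{x(x+\alpha n)}\to0.
\end{equation}
Put $u:=1+\delta_ns$. By Markov's inequality and monotonicity, $1-F_{\rho,v}(u)$ and
$1-F_{\rho,w'}(u)$ are $O_P(\delta_n)$. Also $R(v)=\varrho+O(1)$. So (\ref{eq:past}),
(\ref{eq:close}) and (\ref{eq:center}) give
\begin{equation}\label{eq:Y}
Y_v(s)=h_v-m_n+\varrho\bigl(\sqrt{F_{\rho,v}(u)}-1\bigr)-x(\sqrt u-1)+o_P(1).
\end{equation}

Apply (\ref{eq:sup}) to $F_{w',v}$, with $\delta$ a large multiple of $\delta_n$. This gives
$F_{\rho,v}(u)-F_{\rho,w'}(u)=O_P(\sqrt{\delta_n}/\varrho)$. Thus we may replace $F_{\rho,v}$ by
$F_{\rho,w'}$ in (\ref{eq:Y}).

Next define the nondecreasing function $\tilde s(s)\le0$ by
$F_{\rho,w}(u)=1+\delta_n\tilde s(s)$. By (\ref{eq:sup}),
$F_{\rho,w}(u)-u=O_P(\sqrt{\delta_n}/x)$. Since $\delta_n\ge2/x$, it follows that
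\[
\tilde s(s)-s=O_P(x^{-1/2}),\qquad
x\bigl(\sqrt{1+\delta_n\tilde s(s)}-\sqrt u\bigr)=O_P(\sqrt{\delta_n}).
\]
Let $V_{n,\mathcal C}$ be the process (\ref{eq:V}) built from $F_{w,w'}$. We have proved the first
claim, with $U_{n,\mathcal C}:=V_{n,\mathcal C}\circ\tilde s$.

For different clusters the bridges $F_{w,w'}$ involve disjoint sets of edges, so the
$V_{n,\mathcal C}$ are independent. By (\ref{eq:J}), (\ref{eq:clock}) and Proposition
\ref{prop:scaling}, each converges to $W^p$ on $[-S-1,0]$. Composition with nondecreasing time
changes which tend uniformly to the identity preserves this convergence on $[-S,0]$
\cite[Theorem 13.2.2]{Wh}. Independent copies of $W^p$ have no common jumps, so the convergence
also holds for the vector-valued process.
\end{pf}

We must also show that a leaf which is near the maximum at some time in the window is still near
the maximum at the end.

\begin{prop}\label{prop:stay}
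For every $y\ge0$,
\[
\lim_{y'\to\infty}\limsup_{n\to\infty}
\P\bigl(\exists v\in T_n,\ \exists s\in[-S,0]:Y_v(s)\ge-y,\ Y_v(0)<-y'\bigr)=0.
\]
\end{prop}

\begin{pf}
We use the natural filtration of the L\'evy process $t\mapsto(L_t(v))_{v\in T_{\le n}}$. Let
$\theta\in[t_n(-S),t_n]$ be a stopping time, and let $v$ be a leaf chosen measurably at time
$\theta$ with $R_\theta(v)\ge c_n(\theta)-y$. Put $H:=\varrho-x-y-1$. For large $n$ we have
$\alpha n/2\le H\le\alpha n$, and $R_\theta(v)\ge\sqrt\theta+H$ by (\ref{eq:center}).

Given the past at time $\theta$, the mean of $L_{t_n}(v)$ is at least
\[
(\sqrt\theta+H)^2+t_n-\theta=(x+H)^2-2H(x-\sqrt\theta)\ge(x+H)^2-4S(x+\alpha n).
\]
Here we used $x-\sqrt\theta\le S\delta_nx$ and $\alpha nx\delta_n=2(x+\alpha n)$. Its conditional
variance is $2n(t_n-\theta)\le(4S/\alpha)(x+\alpha n)^2$. If $R_{t_n}(v)<x+H-z$ with $z>0$, then
$L_{t_n}(v)<(x+H)^2-z(x+\alpha n)/2$. By Chebyshev's inequality, the conditional probability of
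$\{Y_v(0)<-y'\}$ is therefore at most some $\eps(y')$, independent of large $n$, with
$\eps(y')\to0$ as $y'\to\infty$.

Let $N$ be the number of leaves with $Y_v(s)\ge-y$ for some $s\in[-S,0]$. List them as
$v^1,v^2,\dots$ in the order in which they first satisfy this inequality, breaking ties by
location. The leaf $v^i$ is determined at a stopping time, so
\begin{equation}\label{eq:fail}
\P(N\ge i,\ Y_{v^i}(0)<-y')\le\eps(y').
\end{equation}
Suppose that $N\ge2M$ and that fewer than $M$ leaves have $Y_v(0)\ge-y'$. Then at least $M$ of the
events in (\ref{eq:fail}) with $i\le2M$ occur. By Markov's inequality,
\[
\P(N\ge2M)\le2\eps(y')+\P\bigl(|\{v:Y_v(0)\ge-y'\}|\ge M\bigr).
\]
By (\ref{eq:inclusion}) and (\ref{eq:good}), the cardinality on the right is tight for each $y'$.
Hence $N$ is tight. By (\ref{eq:fail}), the probability in the statement is at most
$\P(N>M)+M\eps(y')$. Let $n$, $y'$ and $M$ tend to infinity in this order.
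\end{pf}

We turn to a fixed reference time $t_*$. For $v\ne\rho$ with $R(v)>0$, let $\beta(v)$ be the last
jump time of $t\mapsto L_t(v)$ in $[0,t_*]$. If $R(v)=0$, put $\beta(v):=0$. For $|v|\ge2$, the
jump times at $v$ are among those at $v^-$. Hence along any ray $\xi$ the sequence $\beta(\xi_k)$
is nonincreasing and takes finitely many values. We denote its eventual value by $\beta(\xi)$.

\begin{prop}\label{prop:birth}
Fix $t_*$ and $y$. With probability tending to one as $n\to\infty$ and then $k\to\infty$, every
$v\in T_n$ with $R(v)\ge\widehat m_n-y$ satisfies
\[
R_t(v)=R(v)\quad\text{for }\beta(v_k)\le t\le t_*,\qquad
R_t(v)<\widehat m_n-y\quad\text{for }t<\beta(v_k).
\]
\end{prop}

\begin{pf}
The first property follows from (\ref{eq:rec}). For the second, we may restrict to an event on
which $K_0$ is bounded by a constant. By (\ref{eq:shift}) and (\ref{eq:phi}), the leaves in
question then lie in $\cE_n(y')$ for a fixed $y'$. By (\ref{eq:good}), we may further restrict to
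$G_n(y',K)$ for a fixed $K$.

There are now at most $K$ such leaves. Each satisfies $R(v)\le\widehat m_n+C$ and
$\phi(v)\ge e^{-2\alpha(y+K)}$, so $\Phi(v_k)\le\Phi(v)\le C$. For large $k$, Lemma \ref{lem:boot}
gives $R(v_j)\ge\alpha j/2$ for $k\le j\le n$. Hence $A_{v_k,v}\le C/k$.

Put $\eps:=k^{-1/2}$. By (\ref{eq:last}) and (\ref{eq:sup}), outside an event of
$\P_h$-probability $C\eps+C/(k\eps)$, the last jump of $F_{\rho,v_k}$ is larger than $\eps$ and
$F_{v_k,v}(1-\eps)\le1-\eps/2$. Then (\ref{eq:past}) gives
$R_t(v)\le\sqrt{1-\eps/2}\,(\widehat m_n+C)$ for all $t<\beta(v_k)$. This is less than
$\widehat m_n-y$ for large $n$.
\end{pf}

\section{Proofs of the theorems and corollaries}\label{sec:proofs}
To prove convergence of measure-valued processes, it suffices to prove convergence of the
vector-valued process of integrals against any finite family of continuous, compactly supported
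test functions. In both theorems we fix such a family, and take $y\ge0$ so that all its members
vanish at heights at most $-y$.

\medskip
\begin{pf}[Proof of Theorem \ref{thm:main}]
We first check that the limit is well defined. By (\ref{eq:levy}), $e^{2\alpha W^p(-r)}$ is a
square-integrable martingale of mean one, so its supremum over $r\le S$ is integrable. Hence only
finitely many indices $i$ satisfy $y_i+\sup_sW_i(s)\ge-y$, and only finitely many atoms of the
limit ever reach height $-y$.

We prove (\ref{eq:main}) jointly with the BRW $h$ of the coupling, with the Poisson process sampled
conditionally on $h$. The law of $(h,\mu_n)$ does not depend on $t_n$, so Lemma \ref{lem:stable}
applies with the natural filtration of $h$.

Let $\cX_n^{y'}$ be the process on the left of (\ref{eq:main}), formed from the leaves of
$\cE_n(y')$ only. By Proposition \ref{prop:stay} and (\ref{eq:inclusion}), the probability that the
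test functions distinguish it from the original process tends to zero as $n\to\infty$ and then
$y'\to\infty$.

Fix $y'$ and $K$, and let $(W_w)_{w\in T_K}$ be independent copies of $W^p$, independent of
everything else. For $\nu=\mu_n$ or $\nu=\mu$, define a pair $\mathcal Y_K[\nu]$ of measure-valued
processes as follows. Discard the atoms of $\nu$ below height $-y'$, and send each remaining atom
$(v,z)$ to $(\sigma(v_K),z+W_{v_K}(s))$. The second component consists of all these points. The
first keeps one highest point for each value of $v_K$.

Proposition \ref{prop:rigid} holds along every sequence of configurations. So, uniformly on
$G_n(y',K)$, the conditional laws given $h$ of $\cX_n^{y'}$ and $\mathcal Y_K[\mu_n]$ are
asymptotically equal, up to displacing locations by at most $b^{-K}$. Almost surely $\mu$ has no
atom at height $-y'$, and then $\mathcal Y_K$ is continuous at $\mu$. Hence
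$\mathcal Y_K[\mu_n]\Rightarrow\mathcal Y_K[\mu]$, jointly with $h$.

Now let $K\to\infty$ and use (\ref{eq:good}). Since $Z_\infty$ has no atoms, the finitely many rays
$\xi_i$ with $y_i\ge-y'$ have distinct ancestors in $T_K$ for large $K$. Thus $\cX_n^{y'}$
converges to the right side of (\ref{eq:main}), restricted to the atoms with $y_i+d\ge-y'$. Letting
$y'\to\infty$ proves (\ref{eq:main}). The last assertion follows by passing to subsequences along
which $p_n$ converges.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:bounded}]
Fix $t_*$ and use the coupling of Section \ref{sec:coupling}. By the definition of $\phi$,
\[
nb^{-2n}\sum_{v\in T_n}e^{2\alpha R(v)}\delta_v
=\phi\,\omega_n+nb^{-2n}\sum_{v\in T_n:R(v)=0}\delta_v.
\]
The last measure has mass at most $nb^{-n}$. The function $v\mapsto\phi(v_{k\wedge|v|})$ is
continuous on $\oT$. On $\{K_0\le K\}$ and for $n\ge k$, substituting it for $\phi$ changes
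$\phi\,\omega_n$ by at most $\eps_k\omega_n(\oT)+\bar\phi\,\omega_n(\cN_K)$ in total variation, by
Corollary \ref{cor:fixed}. The same bound holds with $Z_\infty$ in place of $\omega_n$. Letting
$n$, $k$ and $K$ tend to infinity, Lemmas \ref{lem:known}(iii) and \ref{lem:regular} give
\begin{equation}\label{eq:SH}
nb^{-2n}\sum_{v\in T_n}e^{2\alpha R(v)}\delta_v\longrightarrow\frac2{\sqrt\pi}\,\phi Z_\infty
\end{equation}
weakly in probability. In particular, the finite measure $\phi Z_\infty$ is a function of $L$.
Let $\cZ^{t_*}$ be its image under $\xi\mapsto(\sigma(\xi),\beta(\xi))$. This measure on
$[0,1]\times(0,t_*]$ is also a function of $L$.

We next prove (ii) with $\cZ^{t_*}$ in place of $\cZ$. Since $R_t\le R$ for $t\le t_*$, only leaves
with $R(v)\ge\widehat m_n-y$ are seen by the test functions. As in the proof of Proposition
\ref{prop:birth}, outside an event of arbitrarily small probability these leaves lie in
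$\cE_n(y')$ and $G_n(y',K)$ occurs, for suitable fixed $y'$ and $K$.

For $k\ge K$, send each atom $(v,z)$ of $\mu_n$ with $z\ge-y'$ to
\[
\Bigl(\sigma(v_k),\ z+\frac1{2\alpha}\log\phi(v_k)\Bigr),
\]
and let it be present exactly when $t\ge\beta(v_k)$. For the first component, keep one highest
point for each value of $v_k$. By (\ref{eq:shift}), Corollary \ref{cor:fixed} and Proposition
\ref{prop:birth}, the integrals of the test functions against this process approximate those
against $\cX_n(t,\widehat m_n)$. The approximation is in probability and uniform in $t\le t_*$, as
$n\to\infty$ and then $k\to\infty$.

The new process is a function of $\mu_n$ and of $\cF_k$-measurable data, and this function is
almost surely continuous at $\mu$. Apply Lemma \ref{lem:stable} with the filtration of Proposition
\ref{prop:coupling}(iii). Then let $k\to\infty$ and remove the truncations. Jointly with $L$, the
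limit is as in (ii), built from the points
\[
\Bigl(\sigma(\xi_i),\ \beta(\xi_i),\ y_i+\frac1{2\alpha}\log\phi(\xi_i),\ \Delta_i\Bigr),
\qquad\phi(\xi_i)>0.
\]
The shift by $\frac1{2\alpha}\log\phi$ multiplies the intensity $e^{-2\alpha y}dy$ by $\phi$. So,
given $\cF$, and hence given $L$, these points form a Poisson process with intensity
$\cZ^{t_*}\otimes\Lambda$.

Since the approximation was uniform in time, the argument also gives convergence at each fixed
$t\le t_*$, jointly with $L$. The limit at time $t$ can thus be computed with the reference time
$t_*$ or with the reference time $t$. Its conditional law given $L$ is the same in both cases, and
it determines the intensity. Therefore
\[
\cZ^{t_*}(\,\cdot\times(0,t])=\cZ^t(\,\cdot\times(0,t])\qquad\text{almost surely}.
\]
So the measures $\cZ^{t_*}$ are restrictions of a single measure $\cZ$. This proves (ii), and (i)
follows from (\ref{eq:SH}).

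For (iii), use the reference time $t$ and put $x=\sqrt t$. On $\partial T$,
\[
\sqrt\alpha\,t^{-1/4}e^{-2\alpha\sqrt t}\phi(\xi)=\sqrt{1+K_0/x}\;e^{-2\alpha\Phi(\xi)}.
\]
On $\{K_0\le K\}$ this density is at most $\sqrt{1+K/x}$. By Lemma \ref{lem:boot} with $k=M=0$, it
equals $1+O(x^{-1/3})$ outside $\cN_K$. Lemma \ref{lem:regular} now shows that the total variation
distance between $\sqrt\alpha\,t^{-1/4}e^{-2\alpha\sqrt t}Z_t$ and $Z_\infty$ tends to zero in
probability.
\end{pf}

\begin{pf}[Proof of Corollary \ref{cor:max}]
The height of the highest atom, taken to be $-\infty$ for the zero measure, is a continuous
function of a point measure on $[0,1]\times(-\infty,\infty]$. Apply the continuous mapping theorem,
and in the first case put $y_i':=y_i-\frac1{2\alpha}\log(C_*D_\infty)$.
\end{pf}

\begin{pf}[Proof of Corollary \ref{cor:real}]
Passing to a subsequence, we may assume that $p_n\to p$. Put $x:=\sqrt{t_n}$ and fix $S>0$. We use
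the coupling and Theorem \ref{thm:main} with the reference time $t_n^*:=t_n(S)$ and the window
$[-2S,0]$. Its parameters satisfy $p_n^*\to p$ and $\delta_n^*\sim\delta_n$.

By (\ref{eq:rec}), $\overline L_k(t):=b^{-k}\sum_{v\in T_k}L_t(v)$ is a martingale in $k$, whose
$k$th increment has variance $2tb^{-k}$. Since $\tau(t)=\sum_v\deg(v)L_t(v)$, the ratio
$\tau(t)/\mathsf V_n$ is a convex combination of $\overline L_0(t),\dots,\overline L_n(t)$. The
weight of each fixed index tends to zero. For fixed $v$, (\ref{eq:sde}) gives
$R(v)=\sqrt{t_n^*}+h_v+o_P(1)$. Approximating $\tau/\mathsf V_n$ by $\overline L_k$ and letting
$k\to\infty$, we get
\[
\tau(t_n^*)/\mathsf V_n-t_n^*=2x\bar h+o_P(x).
\]
The process $\tau(t)/\mathsf V_n-t$ is a centered L\'evy process with variance at most $2t$. By
Doob's inequality, it oscillates by $O_P(x\sqrt{\delta_n})=o_P(x)$ over the window.

Let $\hat t:=L^n_{\mathsf V_nt_n}(\rho)$, so that
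$\tau(\hat t-)\le\mathsf V_nt_n\le\tau(\hat t)$. Recall that
$\delta_nt_n=2x/(1-p_n)\ge2x$. On $\{|\bar h|<S/2\}$ we conclude that
$\hat t=t_n-2x\bar h+o_P(x)$. Therefore
\[
\hat t=t_n^*\bigl(1+\delta_n^*(\hat s+o_P(1))\bigr),\qquad
c_n(\hat t)=c_n(t_n)-\bar h+o_P(1),
\]
where $\hat s:=-S-(1-p)\bar h$ is a function of $h$.

We proved (\ref{eq:main}) jointly with $h$. Given $h$, the limit is almost surely continuous at
$\hat s$. Its conditional law at that time is the same as at time $0$, because
$\E e^{2\alpha W^p(s)}=1$. So the extremal processes of $L_{\hat t-}$ and $L_{\hat t}$, centered by
$c_n(t_n)$, converge jointly to the same limit. This limit is $\cX[\sigma_i,y_i-\bar h,\Delta_i]$,
and the shift multiplies the intensity by $e^{-2\alpha\bar h}$.

The field $L^n_{\mathsf V_nt_n}$ lies between these two fields, and the number of atoms in a set
$I\times(z,\infty]$ is monotone in the field. Hence its extremal process has the same limit.
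Finally let $S\to\infty$.
\end{pf}

\appendix
\section{Appendix}
We give the two postponed proofs, both of which use standard BRW arguments.

\subsection{Proof of Lemma \ref{lem:stable}}
We follow the subtree decomposition of \cite{Mal}. Let $G$ be bounded and $\cF_k$-measurable. Let
$f\ge0$ be a test function with $f(v,y)=f_w(y)$ for all descendants $v$ of $w\in T_k$. Given
$\cF_k$, the BRWs seen from the vertices $w\in T_k$ are independent. Apply (\ref{eq:madaule}) to
each of them, noting that $m_n-m_{n-k}\to\alpha k$. This gives
\begin{align*}
\lim_{n\to\infty}\E\bigl[Ge^{-\langle\mu_n,f\rangle}\bigr]
&=\E\Bigl[G\prod_{w\in T_k}\exp\Bigl\{-e^{-2\alpha(\alpha k-h_w)}D^w_\infty
\int\bigl(1-e^{-\sum_{d\in\Delta}f_w(y+d)}\bigr)\,d\Lambda\Bigr\}\Bigr]\\
&=\E\bigl[Ge^{-\langle\mu,f\rangle}\bigr].
\end{align*}
As $k$ varies, such $G$ are dense in $L^1(\cF)$. Such $f$ approximate every nonnegative test
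function uniformly, with supports in a fixed compact set. The lemma follows. \hfill$\Box$

\subsection{Proof of Lemma \ref{lem:regular}}
Let $B$ be a Brownian motion of variance $1/2$. Girsanov's theorem gives the many-to-one formula
\begin{equation}\label{eq:mto}
\E\sum_{w\in T_j}e^{-2\alpha(\alpha j-h_w)}g\bigl((\alpha s-h_{w_s})_{s\le j}\bigr)
=\E\,g\bigl((B_s)_{s\le j}\bigr).
\end{equation}
Let $\theta$ be the hitting time of $-K$ by $B$. For $K>1$, (\ref{eq:mto}) and the strong Markov
property give
\[
\P(K_0>K)\le\sum_{j\ge1}\E\bigl[e^{2\alpha B_j};\ j-1<\theta\le j\bigr]\le be^{-2\alpha K}.
\]
Thus $K_0<\infty$ almost surely.

Let $E_j$ be the event that $B_s>K+s^{2/3}$ for some $s\in[j-1,j]$. Then
$\P(E_j)\le\exp\{-(K+(j-1)^{2/3})^2/j\}$. By dominated convergence,
\[
\eta_K:=\sum_{j\ge1}j^2\,\P(E_j)^{1/2}\to0\qquad\text{as }K\to\infty.
\]

For $1\le j\le n$ we have $m_n-m_{n-j}\ge\alpha j-\frac3{4\alpha}\log(j+1)$. Suppose that
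$w\in T_j$ has $\alpha j-h_w=z$. By Lemma \ref{lem:known}(i), the conditional probability that $w$
has a descendant in $\cE_n(y)$ is at most $Cj^{3/2}(1+|z|)e^{-2\alpha z}$, with $C$ depending on
$y$. Take a union bound over the edge on which regularity fails. By (\ref{eq:mto}) and the
Cauchy--Schwarz inequality,
\[
\P(\cE_n(y)\cap\cN_K\ne\emptyset)\le C\sum_{j\le n}j^{3/2}\,\E[1+|B_j|;E_j]\le C\eta_K.
\]

Next fix $K_1\ge1$. The reflection principle gives
$\P(\min_{[0,m]}B\ge-z)\le C(1+z)/\sqrt{m+1}$ for $z,m\ge0$. By (\ref{eq:mto}), the Markov property
at time $j$, and the inequality $n/(n-j+1)\le j$,
\begin{align*}
\E[\omega_n(\cN_K);K_0\le K_1]
&\le\sqrt n\sum_{j\le n}\P\Bigl(E_j,\ \min_{[0,n]}B\ge-K_1\Bigr)\\
&\le C\sum_{j\le n}\sqrt j\;\E[1+K_1+|B_j|;E_j]\le CK_1\eta_K.
\end{align*}
Markov's inequality, followed by $K\to\infty$ and $K_1\to\infty$, proves the claim for $\omega_n$.

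Finally, $\cN_K$ is open. Lemma \ref{lem:known}(iii), used along an almost surely convergent
subsequence, and Fatou's lemma give $\E[Z_\infty(\cN_K);K_0\le K_1]\le CK_1\eta_K$. The sets
$\cN_K$ decrease in $K$, so $Z_\infty(\cN_K)\to0$ almost surely. \hfill$\Box$

\end{document}
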